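\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the local form of generalized holomorphic maps]{On the local form of holomorphic maps in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We give a short proof, with no assumption on the rank, that a holomorphic map between regular generalized complex manifolds is locally, up to $B$-fields, a symplectic projection times a classical holomorphic map. We also correct a related factorisation theorem for generalized K\"ahler manifolds.}
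\end{quote}

\section*{Introduction}

A generalized complex structure \cite{Hit,Gua} determines a Poisson structure and a complex structure transverse to its leaves. Ornea and Pantilie \cite{OP} call a map \emph{holomorphic} if it respects both. Their central result on these maps \cite[Proposition 4.5, with Theorem 4.4]{OP} characterises them by their local form. Near regular points at which the rank is constant they are, up to $B$-field transformations, products of Poisson morphisms of symplectic manifolds with holomorphic maps of complex manifolds.

The proof in \cite{OP} is the only one we know. It uses the calculus of Dirac structures, Weinstein's splitting theorem \cite{Wei}, a version of that theorem for maps, and Gualtieri's generalized Darboux theorem \cite[Theorem 4.35]{Gua}. It also needs the proof of the last result, where a closed $B$-field is found by solving a coupled system of equations for its components. The later splitting theorems \cite{AB,BLM} give another approach to the Darboux theorem, through flows of automorphisms of the Courant bracket.

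Here none of these results is assumed. We use two short lemmas:

$\bullet$ functions with canonical Poisson brackets can be completed to leafwise Darboux coordinates (Lemma \ref{lem:Lie});

$\bullet$ in \emph{any} such coordinates the structure is a product, up to a $B$-field given by one formula (Lemma \ref{lem:B}).

\noindent
It then suffices to pull back Darboux functions from the codomain and complete them. The $B$-field is written as the differential of a real one-form, so there is no system to solve in order to make it real and closed. The map is never factored through its image, so the constant rank hypothesis disappears (Theorem \ref{thm:main}). Apart from linear algebra and calculus on manifolds, we need only the Newlander--Nirenberg theorem and the Dolbeault lemma for $(0,2)$-forms. Both are special cases of the theorem being proved.

The ingredients have classical sources. Lemma \ref{lem:Lie} is the induction of Lie and Darboux (see \cite{Wei,LMV}). The statement of Lemma \ref{lem:B} is implicit in \cite{Gua}. Its proof is the usual one of the Poincar\'e lemma for elliptic involutive structures (see \cite{Tre}), applied to a real extension of the form; $B$-fields given by homotopy integrals also occur in \cite{BLM}. Hamiltonian fields of pulled back functions are already used in \cite[Proposition 2.6]{OP}.

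Section \ref{s:gc} collects the definitions, and Section \ref{s:maps} contains the proof. The codomain has to be regular at the values of the map. This is left unsaid in \cite[Proposition 4.5]{OP}, although the proof there uses it and the product form forces it. In Section \ref{s:sing} we show that both implications fail without it, and we prove a statement valid for any codomain.

Section \ref{s:gK} is not needed for the above. It concerns the factorisation theorem for generalized K\"ahler manifolds \cite[Theorem 6.10]{OP} and the criterion \cite[Theorem 5.3]{OP} on which it rests. These are false as stated (Example \ref{exm:gK}), and we give short proofs of corrected versions.

\section{Generalized complex structures} \label{s:gc}

The facts in this section are standard \cite{Cou,Gua}. Manifolds and maps are smooth.

A \emph{generalized almost complex structure} on $M$ is a subbundle $L$ of $(TM\oplus T^*M)^{\CC}$, with $L\cap\overline L=0$, which is maximal isotropic for the pairing $\langle X+\xi,Y+\zeta\rangle=\frac12(\xi(Y)+\zeta(X))$. At each point,
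$$L=L(E,\ep)=\{X+\xi\mid X\in E,\ \xi|_E=\ep(X,\cdot)\},$$
where $E$ is the projection of $L$ to $T^{\CC}M$ and $\ep\in\Lambda^2E^*$. Put $\Delta=E\cap TM$ and $\omega=\operatorname{Im}(\ep|_\Delta)$. The condition $L\cap\overline L=0$ says that $E+\overline E=T^{\CC}M$ and that $\omega$ is nondegenerate.

The \emph{associated bivector} $\eta:T^*M\to\Delta\subseteq TM$ is defined by $\omega(\eta(\xi),\cdot)=\xi|_\Delta$. It is smooth on all of $M$, because $\eta(\xi)$ is the vector part of $\mathcal J\xi$, where $\mathcal J$ acts as $\ii$ on $L$ and as $-\ii$ on $\overline L$. For real functions $u,v$ we write $X_u=\eta(\dd u)$ and $\{u,v\}=X_u(v)$.

A \emph{$B$-field transformation} replaces $\ep$ by $\ep+B|_E$, with $B$ a closed real two-form. It changes neither $E$ nor $\eta$. A symplectic form $\Omega$ gives the structure $L(T^{\CC}M,\ii\Omega)$, and a complex structure gives $L(T^{0,1}M,0)$. (The choice of $T^{1,0}M$ in \cite{OP} only reverses all the complex structures.)

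\begin{defn}[\cite{OP}]
A map $\phi:(M,L_M)\to(N,L_N)$ is \emph{holomorphic} if, at every point,
\begin{equation} \label{e:holo}
\dd\phi(E_M)\subseteq E_N\qquad\text{and}\qquad\dd\phi\circ\eta_M\circ(\dd\phi)^*=\eta_N .
\end{equation}
\end{defn}

The second condition means that $\{u\circ\phi,v\circ\phi\}=\{u,v\}\circ\phi$ for all $u,v$.

The structure $L$ is \emph{integrable}, or \emph{generalized complex}, if its sections are closed under the Courant bracket
$$[X+\xi,Y+\zeta]=[X,Y]+\iota_X\dd\zeta-\iota_Y\dd\xi+\tfrac12\dd\bigl(\zeta(X)-\xi(Y)\bigr).$$
For sections $e_j=X_j+\xi_j$ of $L$, expanding and using isotropy gives
\begin{equation} \label{e:Cou}
2\langle[e_1,e_2],e_3\rangle=\sum_{\rm cyclic}\Bigl(X_1\bigl(\xi_2(X_3)\bigr)+\xi_1([X_2,X_3])\Bigr).
\end{equation}

A point is \emph{regular} if $\dim E$ is constant near it. Such points form a dense open set, on which $E$, $\Delta$, $\ep$ and $\omega$ are smooth. If $E$ is involutive there, the right hand side of \eqref{e:Cou} is $\dd\ep(X_1,X_2,X_3)$, with $\dd$ the exterior derivative along $E$. So \emph{a regular $L$ is integrable if and only if $E$ is involutive and $\dd\ep=0$}.

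This has two consequences near a regular point of a generalized complex manifold. First, $\Delta$ is a foliation and $\omega$ is symplectic on its leaves. Hence $\eta$ is Poisson, that is,
\begin{equation} \label{e:Jac}
[X_u,X_v]=X_{\{u,v\}} .
\end{equation}

Second, $[\Delta,E]\subseteq E$, so $E$ descends to the local leaf space of $\Delta$. There it is involutive and complementary to its conjugate. By the Newlander--Nirenberg theorem \cite{NN}, such a bundle is the $T^{0,1}$ of a complex manifold. We thus obtain a local submersion $z=(z_1,\dots,z_k)$ to $\CC^k$ with
\begin{equation} \label{e:z}
E=\{X\in T^{\CC}M\mid \dd z_1(X)=\dots=\dd z_k(X)=0\}.
\end{equation}
We call $z$ a system of \emph{transverse coordinates}. The tangent bundle to its fibres is $\Delta$.

\section{The local form of holomorphic maps} \label{s:maps}

Let $\RR^{2m}$ have coordinates $(p_1,q_1,\dots,p_m,q_m)$ and symplectic form $\Omega_m=\sum_j\dd q_j\wedge\dd p_j$. For $n\le m$, the projection $\mathrm{pr}:\RR^{2m}\to\RR^{2n}$ onto the first $n$ pairs is a Poisson morphism.

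\begin{thm}[cf.\ {\cite[Proposition 4.5]{OP}}] \label{thm:main}
Let $M$ and $N$ be generalized complex manifolds, and let $\phi:M\to N$ take its values among the regular points of $N$. The three conditions below are equivalent.

{\rm (i)} $\phi$ is holomorphic.

{\rm (ii)} For each regular point $x\in M$ there are charts around $x$ and $\phi(x)$ in which, up to $B$-field transformations, $L_M$ and $L_N$ are the product structures of $\RR^{2m}\times\CC^k$ and $\RR^{2n}\times\CC^l$, and $\phi=\mathrm{pr}\times f$ with $f$ holomorphic in the classical sense.

{\rm (iii)} Near each regular point of $M$ at which its rank is locally constant, $\phi$ is, up to $B$-field transformations, a Poisson morphism of symplectic manifolds times a holomorphic map of complex manifolds.
\end{thm}

We begin with the two lemmas. Call real functions $p_1,q_1,\dots,p_r,q_r$ a \emph{canonical system} if $\{p_i,q_j\}=\delta_{ij}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$. The empty system is allowed.

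\begin{lem} \label{lem:Lie}
Suppose that $\eta$ is Poisson and has constant rank $2m$ near $x$. Then any canonical system near $x$ extends, on a smaller neighbourhood, to a canonical system $\rho=(p_1,q_1,\dots,p_m,q_m)$. Moreover, $\dd\rho$ maps $\Delta$ isomorphically onto $\RR^{2m}$ at each point, and $(\rho^*\Omega_m)|_\Delta=\omega$.
\end{lem}

\begin{proof}
Suppose that $r$ pairs are given. The fields $X_{p_j},X_{q_j}$ commute, by \eqref{e:Jac}, and the map $(p_1,\dots,q_r)$ sends them to $\partial/\partial q_j,-\partial/\partial p_j$. So they span a foliation $D\subseteq\Delta$ of rank $2r$.

If $r<m$, choose a function $p$ which is constant along $D$ and has $\dd p|_{\Delta_x}\ne0$. Then $X_p$ is nonzero at $x$ and annihilates all the $p_j,q_j$. Hence it commutes with the previous $2r$ fields and is independent of them. These $2r+1$ fields are therefore coordinate fields of some chart. If $q$ is the coordinate for which $X_p=\partial/\partial q$, then $(p,q)$ extends the system.

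When $r=m$, the fields form a frame of $\Delta$. On this frame $\rho^*\Omega_m$ agrees with $\omega$, because $\omega(X_u,X_v)=\{v,u\}$.
\end{proof}

\begin{lem} \label{lem:B}
Let $x$ be a regular point of a generalized complex structure $L(E,\ep)$, and let $\Omega$ be a closed real two-form near $x$ with $\Omega|_\Delta=\omega$. Then, near $x$, we have $\ep=(B+\ii\Omega)|_E$ for an exact real two-form $B$.
\end{lem}

\begin{proof}
Complete transverse coordinates $z$ by real functions $t$ to a chart $(t,z)$, centred at $x$, onto a product of balls. By \eqref{e:z}, the forms $\dd t_a,\dd\bar z_j$ restrict to a coframe of $E$. In this coframe write $\ep-\ii\Omega|_E=\beta_0+\beta_1$, where $\beta_0$ involves only the $\dd t_a$ and every term of $\beta_1$ contains some $\dd\bar z_j$. By hypothesis $\beta_0$ is real, and $\overline{\beta_1}$ vanishes on $E$. Thus $\beta=\beta_0+\beta_1+\overline{\beta_1}$ is a \emph{real} two-form on the chart, with
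$$\beta|_E=\ep-\ii\Omega|_E,\qquad(\dd\beta)|_E=0 .$$

The homotopy formula for $h_s(t,z)=(st,z)$ reads
$$\beta=\dd K\beta+K\dd\beta+h_0^*\beta,\qquad
(K\alpha)(Y,\dots)=\int_0^1\alpha\Bigl(\frac{\partial h_s}{\partial s},\dd h_s(Y),\dots\Bigr)\dd s .$$
Since $\partial h_s/\partial s\in E$ and $\dd h_s(E)\subseteq E$, the term $K\dd\beta$ vanishes on $E$.

The term $h_0^*\beta$ is a form in the variables $z$ alone. Its differential vanishes on $E$, so its $(0,2)$-part is $\bar\partial$-closed. By the Dolbeault lemma, near $0$ this part equals $\bar\partial\gamma$ for a $(0,1)$-form $\gamma$ in the variables $z$. Then $h_0^*\beta$ and $\dd(\gamma+\bar\gamma)$ have the same $(0,2)$-part, so they agree on $E$. Therefore the real form
$$B=\dd\bigl(K\beta+\gamma+\bar\gamma\bigr)$$
satisfies $B|_E=\beta|_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and let $2m$ and $2n$ be the ranks of $\eta_M$ at $x$ and of $\eta_N$ at $\phi(x)$. Lemma \ref{lem:Lie} gives a canonical system $\sigma$ of $n$ pairs near $\phi(x)$. As $\phi$ preserves brackets, $\sigma\circ\phi$ is a canonical system near $x$. Extend it to a system $\rho$ of $m$ pairs, so that
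$$\sigma\circ\phi=\mathrm{pr}\circ\rho .$$

Let $z$ and $w$ be transverse coordinates near $x$ and $\phi(x)$. Then $(\rho,z)$ and $(\sigma,w)$ are charts. By Lemma \ref{lem:B}, applied to $\rho^*\Omega_m$ and $\sigma^*\Omega_n$, the two structures are $B$-field transforms of $L(E_M,\ii\rho^*\Omega_m)$ and $L(E_N,\ii\sigma^*\Omega_n)$. These are the product structures of the two charts.

Since $\dd\phi(E_M)\subseteq E_N$, the components of $w\circ\phi$ are annihilated by $E_M$, which is spanned by the fields $\partial/\partial p_j$, $\partial/\partial q_j$, $\partial/\partial\bar z_j$. So $w\circ\phi=f(z)$ with $f$ holomorphic, and (ii) holds.

Clearly (ii) implies (iii). If (iii) holds, then \eqref{e:holo} holds at all regular points where the rank of $\phi$ is locally constant, and these are dense. The bivectors are smooth, $E_M$ is the projection of the bundle $L_M$, and $E_N$ is a bundle near $\phi(M)$. Hence \eqref{e:holo} holds everywhere, by continuity.
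\end{proof}

Gualtieri's Darboux theorem is the case in which $N$ is a point. Its refinement in \cite{OP} also follows at once.

\begin{cor}[{\cite[Theorem 4.4]{OP}}]
A regular generalized almost complex structure $L=L(E,\ep)$ is integrable if and only if the following holds: $E$ is involutive, $\eta$ is Poisson, and for every local Poisson submersion $\rho$ onto a symplectic manifold $(P,\Omega_P)$ with $\dim P=\operatorname{rank}\eta$, the structure $L$ is locally a $B$-field transform of $L(E,\ii\rho^*\Omega_P)$.
\end{cor}

\begin{proof}
Any such $\rho$ restricts to a local symplectomorphism on each leaf of $\Delta$. So, if $L$ is integrable, Lemma \ref{lem:B} applies to $\rho^*\Omega_P$. Conversely, such maps $\rho$ exist by Lemma \ref{lem:Lie}. Thus $\ep$ is locally the restriction of a closed form, and $\dd\ep=0$.
\end{proof}

Here $\rho^*\Omega_P$ is the only two-form extending $\omega$ whose kernel is $\ker\dd\rho$. So $L(E,\ii\rho^*\Omega_P)$ is precisely the \emph{normal form} which \cite{OP} attaches to $\rho$.

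\section{Non-regular codomains} \label{s:sing}

Let $F\not\equiv0$ be a holomorphic function of $(u,v)\in\CC^2$. Denote by $N_F$ the space $\CC^2$ with the structure spanned by
$$\partial_{\bar u},\qquad\partial_{\bar v},\qquad F\partial_v+\dd u,\qquad-F\partial_u+\dd v$$
(the usual structure of a holomorphic Poisson surface \cite{Gua}). Where $F\neq0$, it is $L(T^{\CC}\CC^2,F^{-1}\dd v\wedge\dd u)$, a $B$-field transform of a symplectic structure. By continuity it is integrable everywhere. At the zeros of $F$ we have $E=T^{0,1}\CC^2$ and $\eta=0$.

The next two examples show that neither implication between (i) and (iii) holds for arbitrary codomains.

\begin{exm}
Let $M$ be the product of $N_1$, with coordinates $(p,q)$, and the complex manifold $\CC^2$, with coordinates $(s,t)$. Then $M$ is regular. Define a submersion
$$\phi:M\to N_{u^2},\qquad(u,v)=(se^p,\;t+se^pq).$$
On a leaf of $\Delta_M$ with $s\neq0$, the form $u^{-2}\dd v\wedge\dd u$ pulls back to $\dd q\wedge\dd p$. A leaf with $s=0$ is mapped to a single point, at which $\eta_N=0$. As $\phi$ is also classically holomorphic, \eqref{e:holo} holds everywhere.

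However, the rank of $\dd\phi|_{\Delta_M}$ drops from $4$ to $0$ along $s=0$, whereas for a product map it is constant. So (i) holds and (iii) fails.
\end{exm}

\begin{exm}
Let $M=N_1\times N_1$, with coordinates $(p,q,s,t)$, and define
$$\phi:M\to N_u,\qquad(u,v)=(s^2e^p,\;q).$$
The rank of $\phi$ is locally constant exactly where $s\ne0$. There $u^{-1}\dd v\wedge\dd u$ pulls back to $\dd q\wedge\dd p$ on each $(p,q)$-plane. Also, $\dd\phi$ kills the bivector of the second factor, since $\phi$ does not depend on $t$. So $\phi$ is a Poisson morphism where $s\neq0$, and (iii) holds. But at $s=0$ we have $\dd\phi(\partial_q)=\partial_v\notin E_N$, so (i) fails.
\end{exm}

For any codomain, the product form does hold on a dense open set, once $N$ is replaced by the local image of the map.

\begin{cor}
Let $\phi:M\to N$ be a holomorphic map of generalized complex manifolds. Let $x$ be a regular point near which $\dd\phi$ and $\eta_N\circ\phi$ have constant rank. Then $\phi$ maps a neighbourhood $U$ of $x$ onto a submanifold $N_0$ which inherits a regular generalized complex structure. The inclusion of $N_0$ is holomorphic, and $\phi:U\to N_0$ has the form given in Theorem \ref{thm:main}{\rm(ii)}.
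\end{cor}

\begin{proof}
The rank theorem gives $U$ and $N_0$. Put $E_0=E_N\cap T^{\CC}N_0$. By \eqref{e:holo}, along $N_0$ we have $\Delta_N\subseteq TN_0$ and $\dd\phi(E_M)\subseteq E_0$. Hence $E_0\cap\overline{E_0}=\Delta_N^{\CC}$ and $E_0+\overline{E_0}=T^{\CC}N_0$. So $E_0$ has constant rank, and $L(E_0,\ep_N|_{E_0})$ is a regular generalized almost complex structure with bivector $\eta_N|_{N_0}$.

Locally, sections of $E_0$ are the vector parts, along $N_0$, of sections of $L_N$. Hence $E_0$ is involutive, and \eqref{e:Cou}, read along $N_0$, gives $\dd(\ep_N|_{E_0})=0$. Both $\phi:U\to N_0$ and the inclusion satisfy \eqref{e:holo}, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Factorisation of generalized K\"ahler manifolds} \label{s:gK}

We use the bi-Hermitian description \cite[Chapter 6]{Gua}. A generalized K\"ahler structure $(L_1,L_2)$ amounts to a Riemannian metric $g$, a two-form $b$ and two orthogonal complex structures $J_\pm$ whose forms $\omega_\pm=g(J_\pm\cdot,\cdot)$ satisfy
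\begin{equation} \label{e:gK}
\dd\omega_\pm(J_\pm\cdot,J_\pm\cdot,J_\pm\cdot)=\pm\dd b .
\end{equation}
(The sign convention for $b$ plays no role below.) The projections of $L_1$ and $L_2$ are $E_1=T^{0,1}_++T^{0,1}_-$ and $E_2=T^{0,1}_++T^{1,0}_-$. A $B$-field transformation adds a closed form to $b$.

Put $\HH^\pm=\ker(J_+\mp J_-)$, $\HH=\HH^+\oplus\HH^-$ and $\VV=\HH^\perp$. The spaces $\HH^+$, $\HH^-$, $\VV$ are mutually orthogonal and invariant under $J_+$ and $J_-$, and $J_+\pm J_-$ are invertible on $\VV$. Also, $\Delta_1=(\HH^+)^\perp$ and $\Delta_2=(\HH^-)^\perp$.

By a product we mean a product of quadruples $(g,b,J_+,J_-)$. The \emph{second product} \cite{OP} of two K\"ahler manifolds is $(g_1+g_2,0,J_1\times J_2,J_1\times(-J_2))$.

According to \cite[Theorem 6.10]{OP}, if $\HH$ is a holomorphic foliation for both $J_\pm$, then locally, up to a $B$-field, $M$ is the product of a factor with $\HH=0$ and a second product of K\"ahler manifolds. For $\HH=TM$ this would force $\dd b=0$. That is incompatible with the commuting structures of \cite{GHR,AG}, of which the following is an elementary instance.

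\begin{exm} \label{exm:gK}
On $\{x_1>0\}\subseteq\RR^4$ let
$$g=\dd x_1^2+\dd y_1^2+x_1(\dd x_2^2+\dd y_2^2),\qquad b=-y_1\,\dd x_2\wedge\dd y_2,$$
with $J_\pm\partial_{x_1}=\pm\partial_{y_1}$ and $J_\pm\partial_{x_2}=\partial_{y_2}$. Then $\dd\omega_\pm=\dd x_1\wedge\dd x_2\wedge\dd y_2$ and $\dd x_1\circ J_\pm=\mp\dd y_1$, so \eqref{e:gK} holds. Here $\HH=TM$ and $\dd b\neq0$, contrary to \cite[Corollary 5.7 and Theorem 6.10]{OP}.

Moreover, $\HH^+$ is tangent to the $(x_2,y_2)$-planes, whose metric varies in the normal direction $x_1$. So $\HH^+$ is integrable but not geodesic, whereas \cite[Theorem 5.3]{OP} asserts that these properties are equivalent.
\end{exm}

The condition $\dd b|_{\HH}=0$ turns out to be all that is missing.

\begin{thm} \label{thm:gK}
For a generalized K\"ahler manifold $M$, the two conditions below are equivalent.

{\rm (i)} $\HH$ is a foliation which is holomorphic for both $J_+$ and $J_-$.

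{\rm (ii)} Up to a $B$-field transformation, $M$ is locally a product $M'\times M''$ of generalized K\"ahler manifolds, with $\HH=0$ on $M'$ and $\VV=0$ on $M''$.

\noindent
In this case, the factors $M''$ can be taken to be second products of K\"ahler manifolds if and only if $\dd b|_{\HH}=0$. This is automatic when $\HH^+=0$ or $\HH^-=0$.
\end{thm}

\begin{proof}
If (ii) holds then $\HH=TM''$, which gives (i).

Assume (i). The ranks of $\HH^\pm$ are upper semicontinuous and have constant sum, so $L_1$ and $L_2$ are regular. Let $z$ and $w$ be transverse coordinates for them (cf.\ \cite{LRUZ}). Then $(z,w)$ is a $J_+$-holomorphic submersion and $(z,\bar w)$ is a $J_-$-holomorphic submersion, both with vertical bundle $\Delta_1\cap\Delta_2=\VV$. Thus $\VV$ and $\HH$ are complementary holomorphic foliations for both structures. Locally, therefore, $M=M'\times M''$ with $TM'=\VV$ and $TM''=\HH$, and both $J_\pm$ are products.

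Let $X,Y$ be vector fields on one factor and $Z$ a vector field on the other. As the factors are orthogonal, $\dd\omega_\pm(J_\pm Z,J_\pm X,J_\pm Y)=(J_\pm Z)\bigl(g(J_\pm X,Y)\bigr)$. Adding the two equations \eqref{e:gK} gives
$$(J_+Z)\bigl(g(J_+X,Y)\bigr)+(J_-Z)\bigl(g(J_-X,Y)\bigr)=0 .$$
Taking first $X$, and then $Z$, to be a section of $\HH^\pm$, we get respectively
$$\bigl((J_+\pm J_-)Z\bigr)\bigl(g(J_+X,Y)\bigr)=0,\qquad(J_+Z)\bigl(g((J_+\pm J_-)X,Y)\bigr)=0 .$$
Since $J_+\pm J_-$ are invertible on $\VV$, the first equation says that $g|_{\HH}$ is constant along $M'$, and the second that $g|_{\VV}$ is constant along $M''$. So $g$ is a product. By \eqref{e:gK}, $\dd b=\dd b'+\dd b''$, where $b'$ and $b''$ are the restrictions of $b$ to the two slices through a point. This proves (ii).

If $\dd b''=0$, then both $J_\pm$ are K\"ahler on $M''$. So $\HH^\pm$ are parallel, and the local de Rham decomposition exhibits $M''$ as a second product, up to the $B$-field $b''$. The converse is clear. Finally, if $J_-=J_+$ or $J_-=-J_+$ on $M''$, the left hand sides of the two equations \eqref{e:gK} coincide there, so $\dd b''=0$.
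\end{proof}

Lastly, here is the corrected form of \cite[Theorem 5.3]{OP}. It agrees with the original equivalence when $\HH^-=0$.

\begin{prop}
If $L_1$ is regular, then $\HH^+$ is integrable if and only if its second fundamental form takes values in $\HH^-$.
\end{prop}

\begin{proof}
The second fundamental form is $S(X,Y)=\frac12(\nabla_XY+\nabla_YX)^\perp$, where $\nabla$ is the Levi-Civita connection. By \cite[Chapter 6]{Gua}, $J_\pm$ are parallel for connections $\nabla^\pm=\nabla\pm A$, where the tensor $A$ is a constant multiple of $g^{-1}\dd b$. As $A$ is skew-symmetric, $\nabla_XY+\nabla_YX$ may be computed with either of $\nabla^\pm$.

We have $(\HH^+)^{\CC}=W\oplus\overline W$ with $W=T^{1,0}_+\cap T^{1,0}_-$. For sections $X,Y$ of $W$, both $[X,Y]$ and $\nabla_XY+\nabla_YX$ lie in $T^{1,0}_+$ and in $T^{1,0}_-$, so their normal parts vanish. For the mixed terms,
$$J_\pm\bigl(\nabla_{\overline X}Y+\nabla_Y\overline X\bigr)=\ii\bigl(\nabla^\pm_{\overline X}Y-\nabla^\pm_Y\overline X\bigr).$$
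Adding these two equations gives $(J_++J_-)S(\overline X,Y)=\ii[\overline X,Y]^\perp$, which proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Abouzaid, M.~Boyarchenko, Local structure of generalized complex manifolds, \textit{J. Symplectic Geom.}, {\bf 4} (2006) 43--62.

\bibitem{AG}
V.~Apostolov, M.~Gualtieri, Generalized K\"ahler manifolds, commuting complex structures, and split tangent bundles, \textit{Comm. Math. Phys.}, {\bf 271} (2007) 561--575.

\bibitem{BLM}
H.~Bursztyn, H.~Lima, E.~Meinrenken, Splitting theorems for Poisson and related structures, \textit{J. Reine Angew. Math.}, {\bf 754} (2019) 281--312.

\bibitem{Cou}
T.~J.~Courant, Dirac manifolds, \textit{Trans. Amer. Math. Soc.}, {\bf 319} (1990) 631--661.

\bibitem{GHR}
S.~J.~Gates, C.~M.~Hull, M.~Ro\v cek, Twisted multiplets and new supersymmetric non-linear $\sigma$-models, \textit{Nuclear Phys. B}, {\bf 248} (1984) 157--186.

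\bibitem{Gua}
M.~Gualtieri, \textit{Generalized complex geometry}, D.Phil.\ thesis, University of Oxford, 2003, arXiv:math/0401221.

\bibitem{Hit}
N.~J.~Hitchin, Generalized Calabi--Yau manifolds, \textit{Q. J. Math.}, {\bf 54} (2003) 281--308.

\bibitem{LMV}
C.~Laurent-Gengoux, E.~Miranda, P.~Vanhaecke, Action-angle coordinates for integrable systems on Poisson manifolds, arXiv:0805.1679.

\bibitem{LRUZ}
U.~Lindstr\"om, M.~Ro\v cek, R.~von Unge, M.~Zabzine, Generalized K\"ahler manifolds and off-shell supersymmetry, arXiv:hep-th/0512164.

\bibitem{NN}
A.~Newlander, L.~Nirenberg, Complex analytic coordinates in almost complex manifolds, \textit{Ann. of Math.}, {\bf 65} (1957) 391--404.

\bibitem{OP}
L.~Ornea, R.~Pantilie, On holomorphic maps and generalized complex geometry, arXiv:0810.1865.

\bibitem{Tre}
F.~Treves, \textit{Hypo-analytic structures: local theory}, Princeton Univ. Press, Princeton, 1992.

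\bibitem{Wei}
A.~Weinstein, The local structure of Poisson manifolds, \textit{J. Differential Geom.}, {\bf 18} (1983) 523--557.

\end{thebibliography}
\end{document}
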